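\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{restateA}{Theorem \ref{thm:steinitz} (restatement)}
\newtheorem*{restateB}{Theorem \ref{thm:helly} (restatement)}
\newtheorem*{restateC}{Theorem \ref{thm:john} (restatement)}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

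\title{The quantitative Steinitz theorem for symmetric sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any, Katchalski and Pach conjectured in 1982 that if the convex hull
of $A\subset\R^d$ contains the unit ball, then the convex hull of some $2d$
points of $A$ contains the concentric ball of radius $c/\sqrt d$. We prove the
centrally symmetric case of this conjecture, in three forms:

(1) If $A=-A$, then the conjectured radius is attained. The number $2d$ and the
order $1/\sqrt d$ are both optimal for symmetric sets. The previous published
bound had order $1/d$.

(2) If finitely many closed convex sets intersect in a centrally symmetric
convex body $K$, then some $2d$ of them intersect in a set of diameter at most
$C\sqrt d\,\diam K$.

(3) Every symmetric John decomposition has $2d$ vectors whose convex hull
contains the ball of radius $c/d$. This is the symmetric case of a conjecture
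of Almendra-Hern\'andez, Ambrus and Kendall.

The proof breaks the symmetry: in a suitable set of coordinates, it replaces a
cube by a simplex. We do not settle the conjecture for non-symmetric sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quantitative Steinitz theorems}

Steinitz \cite{Ste13} proved that if the origin is interior to the convex hull
of a set $A\subset\R^d$, then it is interior to the convex hull of at most $2d$
points of $A$. The vertices of a cross-polytope show that $2d$ points may be
needed. B\'ar\'any, Katchalski and Pach \cite{BKP82} asked how deep inside this
smaller convex hull the origin can be kept. Let $B$ be the Euclidean unit ball
centered at the origin.

\begin{conjecture}[\cite{BKP82}; see also {\cite[Conjecture 1.1]{IN24}}]
There is $c>0$ such that, for every $d$ and every $A\subset\R^d$ with
$B\subseteq\conv A$, some $S\subseteq A$ with $|S|\le 2d$ satisfies
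\[
\frac{c}{\sqrt d}\,B\subseteq\conv S .
\]
\end{conjecture}

The radius obtained in \cite{BKP82} is $d^{-2d}$. Ivanov and Nasz\'odi
\cite{IN24} improved it to $1/(6d^2)$. For sets with $A=-A$, the radius
$1/(3d)$ follows from a result of Almendra-Hern\'andez, Ambrus and Kendall
\cite[Corollary 1]{AHAK23}. To our knowledge these are the best published
bounds for general and for symmetric sets.

The obstruction to a better radius is itself symmetric. By
\cite[Theorem 2]{IN24}, the convex hull of $m$ pairs of opposite unit vectors
contains no ball $rB$ with $r>\sqrt m/d$. So when $A$ is the unit sphere, no
$2d$ points give a radius larger than $\sqrt{2/d}$.

The difficulty lies in the exact number $2d$. For symmetric sets, spectral
sparsification \cite{BSS12} gives the order $1/\sqrt d$ with $\alpha d$ pairs of
opposite points, for every fixed $\alpha>1$; see Brazitikos \cite{Bra17}. This
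is more than $2d$ points, and the constant degenerates as $\alpha\to1$.

\subsection{Slabs and simplices}

It is convenient to work with the polar set
\[
S^\circ=\{y\in\R^d:\ip{a}{y}\le 1\ \ \forall a\in S\}.
\]
The task is to make $S^\circ$ small using only $2d$ inequalities. A pair
$\pm a$ gives a slab, and $d$ slabs use the whole budget.

Bakaev and Yehudayoff \cite{BY26} showed that the Minkowski measure of
symmetry, classically described by slabs, can be described by simplices
instead. Their basic tool is a tuple of normals that sums to zero. The total
slack of the corresponding inequalities is then the same at every point, and
it gives the size of the simplex they bound \cite[Section 2.1]{BY26}.

We use this exchange of slabs for simplices to save inequalities. Bounding $n$
coordinates by slabs takes $2n$ inequalities. If $n$ coordinate inequalities
take part in a single relation that sums to zero, then their opposites are not
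needed. The simplex is larger than the cube that it replaces, so we spend part
of the savings on cutting it back.

\subsection{Results}

Throughout, $c$ and $C$ denote positive absolute constants.

\subsubsection*{Symmetric sets (Section \ref{sec:main})}

\begin{theorem}\label{thm:steinitz}
If $A\subset\R^d$ satisfies $A=-A$ and $B\subseteq\conv A$, then there is
$S\subseteq A$ with $|S|\le 2d$ such that
\[
\frac{c}{\sqrt d}\,B\subseteq\conv S .
\]
\end{theorem}

Together with the example of the sphere, this determines the optimal radius for
symmetric sets up to a constant factor. The set $S$ that we find is in general
not symmetric.

The proof has two parts. Section \ref{sec:save} shows that either a basis of
maximal volume already works, or there is a relation that saves many points.
Section \ref{sec:spend} shows how to spend them. It combines two known
potentials: the volume of a Minkowski difference, which Reis and Rothvoss
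\cite{RR26} used to sparsify zonotopes, and the upper barrier of Batson,
Spielman and Srivastava \cite{BSS12}. The use of a basis of maximal volume in
this problem is standard; see \cite{AHAK23}.

\subsubsection*{Helly's theorem for the diameter (Section \ref{sec:helly})}

B\'ar\'any, Katchalski and Pach also conjectured that $2d$ members of a family
of convex sets control the diameter of its intersection up to a factor of order
$\sqrt d$. The factor proved in \cite{AHAK23} is $2d^2$. In the next theorem,
the members of the family need not be symmetric.

\begin{theorem}\label{thm:helly}
Let $K_1,\dots,K_m\subseteq\R^d$ be closed convex sets whose intersection $K$
is a centrally symmetric convex body. Then there is $I\subseteq[m]$ with
$|I|\le 2d$ such that
\[
\diam\bigcap_{i\in I}K_i\le C\sqrt d\,\diam K .
\]
\end{theorem}

\subsubsection*{John decompositions (Section \ref{sec:john})}

It is conjectured in \cite{AHAK23} that every John decomposition has $2d$
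vectors whose convex hull contains $(c/d)B$. We confirm this for symmetric
decompositions, for which \cite[Corollary 1]{AHAK23} gives order $d^{-3/2}$.

\begin{theorem}\label{thm:john}
Let $A=-A$ be a finite set of unit vectors in $\R^d$, and suppose that
$\sum_{a\in A}\gamma_a\,aa^\top=I$ for some $\gamma_a\ge0$. Then there is
$S\subseteq A$ with $|S|\le 2d$ such that $(c/d)B\subseteq\conv S$.
\end{theorem}

\subsubsection*{What we do not prove}

Our argument falls short of the full conjecture. It needs exactly or very
nearly opposite points, in order to keep slabs in the coordinates that the
simplex does not use. See the remarks at the end of Section \ref{sec:main}.

\section{Basic properties}

We write $|x|$ for the Euclidean norm, $\|x\|_1$ for the $\ell_1$ norm,
$e_1,\dots,e_d$ for the standard basis, and $h_K$ for the support function of
$K$. A \emph{minor} of a set of vectors is the determinant of a square
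submatrix of a matrix whose rows belong to the set.

\subsection{Balanced relations}

The following is the form in which we use the simplex formula of \cite{BY26}.

\begin{lemma}\label{lem:balanced}
Let $a_1,\dots,a_m\in S$ and $\lambda_1,\dots,\lambda_m\ge0$ satisfy
$\sum_i\lambda_ia_i=0$. Then every $y\in S^\circ$ satisfies
\[
\sum_i\lambda_i|\ip{a_i}{y}|\le 2\sum_i\lambda_i .
\]
\end{lemma}

\begin{proof}
The slacks $1-\ip{a_i}{y}$ are nonnegative, and
\[
\sum_i\lambda_i(1-\ip{a_i}{y})=\sum_i\lambda_i .
\]
Now use $|\ip{a_i}{y}|\le 1+(1-\ip{a_i}{y})$.
\end{proof}

\subsection{Minkowski sums and differences}

Let $P\subset\R^N$ be a polytope with non-empty interior. For $v\in\R^N$, set
\[
G_P(v):=\frac{1}{\vol P}\sum_{\Phi}\area(\Phi)\,|\ip{v}{\nu_\Phi}| ,
\]
where $\Phi$ runs over the facets of $P$ and $\nu_\Phi$ is the outer unit
normal. The Minkowski difference is $P\ominus Z:=\{x:x+Z\subseteq P\}$. It is
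obtained by moving each facet hyperplane of $P$ inward by $h_Z(\nu_\Phi)$, and
it is origin-symmetric if $P$ and $Z$ are.

\begin{lemma}\label{lem:volume}
Let $p$ be a finitely supported random vector in $\R^N$, and let $Z$ be the
zonotope with $h_Z(z)=\E|\ip{p}{z}|$. For all $s,t\ge0$ and $v\in\R^N$,
\begin{align}
\vol(P+t[-v,v])&=(1+t\,G_P(v))\vol P, \label{eq:add}\\
\vol(P\ominus sZ)&\ge(1-s\,\E G_P(p))\vol P. \label{eq:subtract}
\end{align}
\end{lemma}

\begin{proof}
The set $P+t[-v,v]$ is obtained from $P$ by attaching to each facet $\Phi$ a
prism of height $t|\ip{v}{\nu_\Phi}|$. This gives \eqref{eq:add}.

For each facet, choose $z_\Phi\in Z$ with
$\ip{z_\Phi}{\nu_\Phi}=h_Z(\nu_\Phi)$. Let $x\in P\setminus(P\ominus sZ)$, and
let $s'\in[0,s)$ be maximal with $x+s'Z\subseteq P$. Then
$\ip{x}{\nu_\Phi}+s'h_Z(\nu_\Phi)=h_P(\nu_\Phi)$ for some facet $\Phi$, so
$x+s'z_\Phi\in\Phi$. Hence $P\setminus(P\ominus sZ)$ is covered by the prisms
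$\Phi-[0,s]z_\Phi$. Their volumes sum to
\[
s\sum_\Phi\area(\Phi)\,h_Z(\nu_\Phi)=s\,\E G_P(p)\vol P . \qedhere
\]
\end{proof}

\subsection{Normalized sets}

\begin{defn}
A finite set $A\subset\R^d$ is \emph{normalized} if $A=-A$, it contains
$e_1,\dots,e_d$, and all its minors have absolute value at most $1$.
\end{defn}

\begin{lemma}\label{lem:normalize}
Every finite symmetric set that spans $\R^d$ has a normalized image under an
invertible linear map.
\end{lemma}

\begin{proof}
Map a basis in the set with maximal absolute determinant to $e_1,\dots,e_d$.
The minor with rows $a_1,\dots,a_m$ and column set $I$ equals, up to sign, the
determinant of $a_1,\dots,a_m$ together with the vectors $e_j$ for $j\notin I$.
By maximality, its absolute value is at most $1$.
\end{proof}

\section{Saving points}\label{sec:save}

In this section $A\subset\R^d$ is normalized, and $L:=25$.

\subsection{A maximal subspace}

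For $R\subseteq A$, let $V(R)$ be the $|R|$-dimensional volume of the
parallelotope spanned by $R$, with $V(\emptyset)=1$. Fix a set
$R=\{r_1,\dots,r_k\}\subseteq A$ that maximizes
\[
V(R)/L^{|R|}
\]
over all subsets of $A$. Comparison with the empty set gives $V(R)\ge L^k$, so
$R$ is linearly independent. Let $F$ be its span. Write each $a\in\R^d$ as
\begin{equation}\label{eq:decomposition}
a=\sum_{i=1}^k\beta_i(a)\,r_i+a^\perp,\qquad a^\perp\in F^\perp .
\end{equation}
The vectors $\beta(a)\in\R^k$ and $a^\perp$ depend linearly on $a$.

\begin{lemma}\label{lem:maximal}
The following hold.
\begin{enumerate}
\item[(a)] $|a^\perp|\le L$ for every $a\in\conv A$.
\item[(b)] Each $r_i$ has distance at least $L$ from the span of
$R\setminus\{r_i\}$.
\item[(c)] All minors of $\{\beta(a):a\in A\}$ have absolute value at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a vector $a\in A\setminus R$ to $R$ multiplies $V$ by $|a^\perp|$. This
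gives (a) for $a\in A$, and convexity extends it to $\conv A$. Removing $r_i$
divides $V$ by the distance in (b), which gives (b).

For (c), consider a non-zero minor $\delta$ with rows
$\beta(a_1),\dots,\beta(a_m)$ and column set $I$. Replace the vectors $r_i$ for
$i\in I$ by $a_1,\dots,a_m$. The projection of the new parallelotope to $F$ has
volume $|\delta|V(R)$, and projection does not increase volume. Maximality
gives $|\delta|\le1$.
\end{proof}

\subsection{A flat relation}

The volume of $R$ is large, but all its minors are small. This forces $F$ to be
spread over many coordinates.

\begin{lemma}\label{lem:flat}
Assume $k\ge1$. There are an integer $n$ with $16k<n\le d$, a set
$J\subseteq[d]$ with $n/2\le|J|\le n$, and a vector $w=\sum_i\tau_ir_i$ such
that
\[
|w_j|\ge\tfrac1{10}\quad\forall j\in J
\qquad\text{and}\qquad
\|w\|_1+\|\tau\|_1\le16\sqrt{dn}.
\]
\end{lemma}

\begin{proof}
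Let $U$ be a $d\times k$ matrix whose columns are an orthonormal basis of $F$.
Let $s_j$ be the length of its $j$th row, and order the coordinates so that
$s_1\ge\dots\ge s_d$. Set $\sigma:=\sum_js_j$, and note that $\sum_js_j^2=k$.

For $I\subseteq[d]$ of size $k$, let $U_I$ be the submatrix with row set $I$.
Up to sign, $\det U_I$ is a minor of $R$ divided by $V(R)$, so
$|\det U_I|\le L^{-k}$. By the Cauchy--Binet formula and Hadamard's inequality,
\[
1=\sum_I(\det U_I)^2
\le L^{-k}\sum_I\prod_{j\in I}s_j
\le\frac{\sigma^k}{L^k\,k!}
\le\Bigl(\frac{e\sigma}{Lk}\Bigr)^k .
\]
Hence $\sigma\ge Lk/e>9k$.

By Cauchy--Schwarz, the indices $j\le16k$ contribute at most $4k<\sigma/2$ to
$\sigma$. So $d>16k$ and $\sum_{j>16k}s_j>\sigma/2$. Since
$\sum_{j\le d}j^{-1/2}<2\sqrt d$, there is $n$ with $16k<n\le d$ and
\[
s_n\ge\frac{\sigma}{4\sqrt{dn}} .
\]

Let $g$ be a standard Gaussian vector in $\R^k$, and write
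\[
w:=Ug/s_n=\sum_i\tau_ir_i .
\]
The coordinate $w_j$ is a centered Gaussian with standard deviation $s_j/s_n$.
By Lemma \ref{lem:maximal}(b), the basis of $F$ dual to $R$ consists of vectors
of length at most $1/L$. So $\tau_i$ has standard deviation at most $1/(Ls_n)$,
and
\[
\E\bigl(\|w\|_1+\|\tau\|_1\bigr)\le\frac{\sigma+k/L}{s_n}\le8\sqrt{dn}.
\]
By Markov's inequality, $\|w\|_1+\|\tau\|_1>16\sqrt{dn}$ has probability at
most $1/2$.

Let $J:=\{j\le n:|w_j|\ge1/10\}$. For $j\le n$, the standard deviation of $w_j$
is at least $1$, so $j\notin J$ has probability at most $1/10$. Therefore
$|J|<n/2$ has probability at most $1/5$. Some value of $g$ avoids both bad
events.
\end{proof}

\subsection{From a cube to a simplex}

\begin{prop}\label{prop:save}
Assume $k\ge1$, and let $n$ and $J$ be as in Lemma \ref{lem:flat}. There is
$S_0\subseteq A$ with
\[
|S_0|\le 2d-\frac{3n}{8}
\]
such that every $y\in S_0^\circ$ satisfies
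\begin{equation}\label{eq:base}
\max_{i\le k}|\ip{r_i}{y}|\le1,\qquad
\max_{j\notin J}|y_j|\le1,\qquad
\sum_{j\in J}|y_j|\le320\sqrt{dn}.
\end{equation}
\end{prop}

\begin{proof}
With $w$ and $\tau$ from Lemma \ref{lem:flat}, define
\[
S_0:=\{\pm r_i:i\le k\}\cup\{\pm e_j:j\notin J\}\cup\{\sign(w_j)e_j:j\in J\}.
\]
Its size is at most $2k+2d-|J|\le 2d+n/8-n/2$. The first two bounds in
\eqref{eq:base} are immediate. For the third, note that
\[
\sum_{j=1}^d|w_j|\,\bigl(\sign(w_j)e_j\bigr)
+\sum_{i=1}^k|\tau_i|\,\bigl(-\sign(\tau_i)r_i\bigr)=0 ,
\]
and that every vector with a non-zero coefficient here lies in $S_0$. By
Lemma \ref{lem:balanced},
\[
\frac1{10}\sum_{j\in J}|y_j|\le\sum_j|w_j||y_j|
\le2\bigl(\|w\|_1+\|\tau\|_1\bigr)\le32\sqrt{dn}. \qedhere
\]
\end{proof}

\section{Spending points}\label{sec:spend}

The points that we add will have two components. The component $p$ lies in a
space of dimension $O(n)$, and we want to capture its zonotope. The component
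$f$ is an error term in a space of arbitrary dimension, and we want its total
effect to be small.

\begin{prop}\label{prop:spend}
For every $D\ge1$ there is $\rho=\rho(D)>0$ with the following property. Let
$n\ge1$ and $1\le N\le3n$ be integers, and let $(p,f)$ be a finitely supported
random vector in $\R^N\times\R^d$. Assume that
\begin{enumerate}
\item[(i)] for every $m$, all $m\times m$ minors of the set of values of $p$
have absolute value at most $D^m$;
\item[(ii)] $\E|f|^2\le1$ and $\E ff^\top\preceq\frac1nI$.
\end{enumerate}
Then there are $m\le n/8$ values $(p_i,f_i)$ of $(p,f)$ and weights
$t_i\in(0,1]$ such that $\sum_it_if_if_i^\top\preceq2I$ and
\[
\rho\,n\,\E|\ip{p}{z}|\le\|z\|_1+\sum_{i=1}^mt_i|\ip{p_i}{z}|
\qquad\forall z\in\R^N .
\]
\end{prop}

\subsection{A matrix barrier}

Let $f$ satisfy (ii), and put $\Theta:=\E ff^\top$. Call a pair $(u,M)$
\emph{admissible} if
\[
0\preceq M\prec uI
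\qquad\text{and}\qquad
\tr\bigl(\Theta(uI-M)^{-1}\bigr)\le1 .
\]
The pair $(1,0)$ is admissible. The next lemma is the upper barrier step of
\cite{BSS12}, weighted by $\Theta$ so that the ambient dimension plays no role.
A dimension-free barrier of this kind also appears in \cite{CNW16}.

\begin{lemma}\label{lem:barrier}
If $(u,M)$ is admissible, then there is a function $\kappa\ge1$ with
$\E\kappa(f)\le3$ such that
\[
\Bigl(u+\frac1n,\ M+\frac{vv^\top}{\kappa(v)}\Bigr)
\]
is admissible for every value $v$ of $f$.
\end{lemma}

\begin{proof}
If $\Theta=0$, take $\kappa=1$. Otherwise, set
\[
W_0:=(uI-M)^{-1},\qquad W:=\bigl((u+\tfrac1n)I-M\bigr)^{-1}.
\]
These matrices commute, and $W\preceq W_0$. So
\[
\delta:=\tr(\Theta W_0)-\tr(\Theta W)
=\tfrac1n\tr(\Theta W_0W)\ge\tfrac1n\tr(W\Theta W)>0 .
\]
Define
\[
\kappa(v):=1+v^\top Wv+\frac{v^\top W\Theta Wv}{\delta}.
\]
We have $\E f^\top Wf=\tr(\Theta W)\le1$. Since $\Theta\preceq\frac1nI$, we also
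have
\[
\E f^\top W\Theta Wf=\tr(\Theta\,W\Theta W)\le\tfrac1n\tr(W\Theta W)\le\delta .
\]
Thus $\E\kappa(f)\le3$.

Let $t:=1/\kappa(v)$ and $M':=M+tvv^\top$. Then $t\,v^\top Wv<1$, so
$M'\prec(u+\frac1n)I$. The definition of $\kappa$ gives
$t\,v^\top W\Theta Wv\le\delta(1-t\,v^\top Wv)$. By the Sherman--Morrison
formula,
\begin{align*}
\tr\Bigl(\Theta\bigl((u+\tfrac1n)I-M'\bigr)^{-1}\Bigr)
&=\tr(\Theta W)+\frac{t\,v^\top W\Theta Wv}{1-t\,v^\top Wv}\\
&\le\tr(\Theta W)+\delta=\tr(\Theta W_0)\le1 . \qedhere
\end{align*}
\end{proof}

\subsection{A greedy selection}

\begin{proof}[Proof of Proposition \ref{prop:spend}]
Let $Z$ be the zonotope with $h_Z(z)=\E|\ip{p}{z}|$, and set
\[
\Lambda:=3(32D)^8,\qquad\rho:=\frac1{2\Lambda}.
\]
We maintain an origin-symmetric polytope $P\subset\R^N$ of positive volume and
an admissible pair $(u,M)$. Initially $P=[-1,1]^N$ and $(u,M)=(1,0)$. Each step
is of one of two types.

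\smallskip
\emph{Subtraction.} If $\E G_P(p)\le\Lambda$, replace $P$ by $P\ominus\rho Z$.
By \eqref{eq:subtract}, at least half of the volume remains.

\smallskip
\emph{Addition.} If $\E G_P(p)>\Lambda$, take $\kappa$ from
Lemma \ref{lem:barrier}. Since $\E\kappa(f)\le3$, some value $(p_i,f_i)$ of
$(p,f)$ satisfies $G_P(p_i)\ge\frac\Lambda3\kappa(f_i)$. Put
$t_i:=1/\kappa(f_i)$. Replace $P$ by $P+t_i[-p_i,p_i]$, and replace $(u,M)$ by
$(u+\frac1n,M+t_if_if_i^\top)$. By \eqref{eq:add}, the volume is multiplied by
at least $1+\Lambda/3$.

\smallskip
Stop when the number $\ell$ of subtractions reaches $n$, or when the number $m$
of additions exceeds $n/8$. In particular, $\ell\le n$ and $m\le n$ throughout.
Because $(P\ominus\rho Z)+\rho Z\subseteq P$, at all times
\begin{equation}\label{eq:invariant}
P+\ell\rho Z\subseteq[-1,1]^N+\sum_{i=1}^mt_i[-p_i,p_i].
\end{equation}

Assume towards a contradiction that we stop with $m>n/8$. The steps give
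\[
\vol P\ge2^{N-n}(1+\Lambda/3)^{n/8}>2^{N-n}(32D)^n=2^N(16D)^n .
\]
On the other hand, $P$ is contained in $[-1,1]^N+\sum_i[-p_i,p_i]$. The volume
of this zonotope is $2^N$ times the sum of the absolute values of all minors of
the $m\times N$ matrix with rows $p_i$, including the empty minor. There are
$\binom{N+m}{m}\le2^{4n}$ of them, and by (i) each is at most $D^n$. So
$\vol P\le2^N(16D)^n$, a contradiction.

We therefore stop with $\ell=n$ and $m\le n/8$. Since $0\in P$, comparing
support functions in \eqref{eq:invariant} gives the required inequality.
Finally, $\sum_it_if_if_i^\top=M\prec uI\preceq2I$.
\end{proof}

\section{The Steinitz theorem for symmetric sets}\label{sec:main}

\begin{restateA}
If $A\subset\R^d$ satisfies $A=-A$ and $B\subseteq\conv A$, then there is
$S\subseteq A$ with $|S|\le 2d$ such that $(c/\sqrt d)B\subseteq\conv S$.
\end{restateA}

\begin{proof}
Choose a polytope between $\frac12B$ and $B$. Its vertices are finite convex
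combinations of points of $A$. So, at the cost of a factor $2$, we may assume
that $A$ is finite. Apply the linear map $T$ from Lemma \ref{lem:normalize}.
Now $A$ is normalized and
\[
TB\subseteq\conv A .
\]
It suffices to find $S\subseteq A$ with $|S|\le2d$ such that
\begin{equation}\label{eq:goal}
|T^\top y|\le C\sqrt d\qquad\forall y\in S^\circ .
\end{equation}
Indeed, by homogeneity, \eqref{eq:goal} gives
$h_{TB}(y)=|T^\top y|\le C\sqrt d\,\max_{a\in S}\ip{a}{y}$ for all $y$. This
means that $TB\subseteq C\sqrt d\,\conv S$.

Let $R$, $k$, $F$ and $L$ be as in Section \ref{sec:save}. If $k=0$, then
$\conv A\subseteq LB$ by Lemma \ref{lem:maximal}(a). The set
$S=\{\pm e_1,\dots,\pm e_d\}$ then satisfies \eqref{eq:goal}, because
$|T^\top y|\le L|y|\le L\sqrt d$ on $S^\circ$.

Assume $k\ge1$, and take $n$, $J$ and $S_0$ from Proposition \ref{prop:save}.
Let $E$ be the span of the vectors $e_j$ with $j\notin J$, and let $\pi$ be the
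orthogonal projection to $E$. By \eqref{eq:base},
\begin{equation}\label{eq:cube}
|\pi y|\le\sqrt d\qquad\forall y\in S_0^\circ .
\end{equation}

\medskip
\emph{Step 1: most directions are already controlled.}
Define
\[
X_0:=\{x\in\R^d:Tx\in F^\perp\cap E\},\qquad X_1:=X_0^\perp .
\]
Then $\dim X_1\le k+|J|\le2n$. For $y\in S_0^\circ$, let $\xi_0$ and $\xi_1$ be
the orthogonal projections of $T^\top y$ to $X_0$ and $X_1$.

If $x\in X_0\cap B$, then $Tx\in\conv A$ and $Tx=(Tx)^\perp$, so $|Tx|\le L$ by
Lemma \ref{lem:maximal}(a). Since $Tx\in E$, we have
$\ip{x}{T^\top y}=\ip{Tx}{\pi y}\le L\sqrt d$. Hence
\begin{equation}\label{eq:xi0}
|\xi_0|\le L\sqrt d .
\end{equation}

\medskip
\emph{Step 2: a random point of $A$ detects the other directions.}
Let $x_1,\dots,x_q$ be an orthonormal basis of $X_1$, and let
\[
x:=\frac1{\sqrt{2n}}\sum_{i=1}^q\epsilon_ix_i\in B ,
\]
where the $\epsilon_i$ are independent uniform signs. For each value of $x$,
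write $Tx$ as a convex combination of points of $A$, and draw a point $a\in A$
with these weights. Thus $\E[a\mid x]=Tx$. By Jensen's inequality and
Khintchine's inequality with constant $1/\sqrt2$ \cite{Sza76},
\begin{equation}\label{eq:detect}
\E|\ip{a}{y}|\ge\E|\ip{x}{T^\top y}|\ge\frac{|\xi_1|}{2\sqrt n}.
\end{equation}
The distribution of $a$ does not depend on $y$.

\medskip
\emph{Step 3: splitting the random point.}
The matrix $\E(\pi a^\perp)(\pi a^\perp)^\top$, viewed as an operator on $E$,
has trace at most $L^2$. Let $v_1,\dots,v_b\in E$ be orthonormal eigenvectors
for its $b:=\min\{n,\dim E\}$ largest eigenvalues. All remaining eigenvalues
are at most $L^2/n$. Let $f$ be the component of $\pi a^\perp$ orthogonal to
$v_1,\dots,v_b$. Then
\begin{equation}\label{eq:tail}
\E|f|^2\le L^2
\qquad\text{and}\qquad
\E ff^\top\preceq\frac{L^2}{n}I .
\end{equation}
Let $N:=k+|J|+b\le3n$, and define two vectors in $\R^N$:
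\begin{align*}
p&:=\Bigl(\beta(a),\ (a^\perp_j)_{j\in J},\ (\ip{a^\perp}{v_l})_{l\le b}\Bigr),\\
z&:=\Bigl((\ip{r_i}{y})_{i\le k},\ (y_j)_{j\in J},\ (\ip{v_l}{y})_{l\le b}\Bigr).
\end{align*}
By \eqref{eq:decomposition},
\begin{equation}\label{eq:split}
\ip{a}{y}=\ip{p}{z}+\ip{f}{\pi y}.
\end{equation}
For $y\in S_0^\circ$, the bounds \eqref{eq:base} and \eqref{eq:cube} give
\begin{equation}\label{eq:z}
\|z\|_1\le k+320\sqrt{dn}+\sqrt b\,|\pi y|\le322\sqrt{dn}.
\end{equation}

Consider an $m\times m$ minor of the values of $p$, and take its Laplace
expansion along the columns that come from $\beta$. There are at most $2^m$
terms, each a product of two factors. The first factor is at most $1$ in
absolute value, by Lemma \ref{lem:maximal}(c). The second is at most $L^m$, by
Hadamard's inequality, because the last $|J|+b$ coordinates of $p$ form a
vector of length at most $|a^\perp|\le L$. So the minor is at most $(2L)^m$ in
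absolute value.

\medskip
\emph{Step 4: completing the set.}
Apply Proposition \ref{prop:spend} to $(p,f/L)$ with $D=2L$. Here
$\rho=\rho(50)$ is an absolute constant. We obtain $m\le n/8$ points
$a_1,\dots,a_m\in A$, with components $(p_i,f_i)$, and weights $t_i\in(0,1]$
such that $\sum_it_if_if_i^\top\preceq2L^2I$. Set
\[
S:=S_0\cup\{\pm a_1,\dots,\pm a_m\}.
\]
Then
\[
|S|\le2d-\frac{3n}8+\frac n4\le2d .
\]

Let $y\in S^\circ$. By \eqref{eq:split}, we have
$|\ip{p_i}{z}|\le1+|\ip{f_i}{\pi y}|$ for every $i$. By Cauchy--Schwarz and
\eqref{eq:cube},
\[
\sum_it_i|\ip{f_i}{\pi y}|
\le\Bigl(\sum_it_i\Bigr)^{1/2}\Bigl(\sum_it_i\ip{f_i}{\pi y}^2\Bigr)^{1/2}
\le L\sqrt{2dn}.
\]
Proposition \ref{prop:spend} and \eqref{eq:z} now give
\[
\rho\,n\,\E|\ip{p}{z}|\le322\sqrt{dn}+n+L\sqrt{2dn}\le360\sqrt{dn}.
\]
By \eqref{eq:tail} and \eqref{eq:cube}, we also have
$\E|\ip{f}{\pi y}|\le L\sqrt{d/n}$. Substituting both bounds into
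\eqref{eq:split} and using \eqref{eq:detect},
\[
|\xi_1|\le2\sqrt n\,\E|\ip{a}{y}|\le2\Bigl(\frac{360}{\rho}+L\Bigr)\sqrt d .
\]
Together with \eqref{eq:xi0}, this proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
Theorem \ref{thm:steinitz} tolerates a small asymmetry. Suppose that
$B\subseteq\conv A$ and that, for every $a\in A$, some point of $A$ is within
distance $c/(2\sqrt d)$ of $-a$. Apply the theorem to $A\cup(-A)$, and move each
selected point to a nearby point of $A$. On unit vectors, the support function
drops by at most $c/(2\sqrt d)$. So the conclusion holds with $c/2$ in place of
$c$.
\end{remark}

\begin{remark}
For a general set, we do not know a substitute for \eqref{eq:cube}. Balanced
relations still control the coordinates of $y$ in $\ell_1$, by
Lemma \ref{lem:balanced}. However, the error term $\ip{f}{\pi y}$ requires
control in $\ell_2$, and we obtain this from slabs.
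\end{remark}

\section{Applications}

\subsection{Helly's theorem for the diameter}\label{sec:helly}

\begin{restateB}
Let $K_1,\dots,K_m\subseteq\R^d$ be closed convex sets whose intersection $K$
is a centrally symmetric convex body. Then there is $I\subseteq[m]$ with
$|I|\le 2d$ such that $\diam\bigcap_{i\in I}K_i\le C\sqrt d\,\diam K$.
\end{restateB}

\begin{proof}
Translate and scale so that $K=-K$ and $\diam K=1$. Then $K\subseteq\frac12B$.
Call a supporting half-space of $K$ \emph{regular} if it is the only supporting
half-space at some boundary point. A convex body is the intersection of its
regular supporting half-spaces \cite[Section 2.2]{Sch13}. Write these
half-spaces as $\{y:\ip{a}{y}\le1\}$ for $a\in A$. Then $A=-A$ and
$A^\circ=K$. So the closure of $\conv A$ contains $2B$, and $\conv A$ contains
$B$.

Each regular half-space $H$ contains one of the sets $K_i$. To see this, let
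$x\in\partial K$ be a point at which $H$ is the only supporting half-space. The
family is finite, so $x\in\partial K_i$ for some $i$. A half-space that supports
$K_i$ at $x$ also supports $K$ at $x$, and therefore equals $H$.

Take $S\subseteq A$ from Theorem \ref{thm:steinitz}. For each $a\in S$, choose a
set $K_i$ contained in the half-space of $a$. The intersection of these at most
$2d$ sets is contained in $S^\circ\subseteq(\sqrt d/c)B$.
\end{proof}

\begin{remark}
The order $\sqrt d$ is optimal. Take the facet half-spaces of a symmetric
polytope that is circumscribed about $B$ and contained in $2B$. By
\cite[Theorem 2]{IN24}, the intersection of any $2d$ of them contains the origin
and a point of norm at least $\sqrt{d/2}$.
\end{remark}

\subsection{John decompositions}\label{sec:john}

\begin{restateC}
Let $A=-A$ be a finite set of unit vectors in $\R^d$, and suppose that
$\sum_{a\in A}\gamma_a\,aa^\top=I$ for some $\gamma_a\ge0$. Then there is
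$S\subseteq A$ with $|S|\le 2d$ such that $(c/d)B\subseteq\conv S$.
\end{restateC}

\begin{proof}
Taking traces gives $\sum_a\gamma_a=d$. Since $A$ is symmetric, every $y$
satisfies
\[
|y|^2=\sum_a\gamma_a\ip{a}{y}^2\le d\,h_{\conv A}(y)^2 .
\]
Hence $B\subseteq\conv(\sqrt d\,A)$. Apply Theorem \ref{thm:steinitz} to
$\sqrt d\,A$.
\end{proof}

\end{document}
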